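\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The Higgs phase with a finite unbroken group]{The Higgs phase of lattice gauge theories with a finite unbroken group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice gauge theory, Higgs phase, cluster expansion, knots, Yang--Lee zeros.}

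\begin{abstract}
Lattice gauge theories in dimension at least three are studied when a Higgs field breaks a compact gauge group to a finite, possibly non-Abelian, subgroup $H$. The Higgs regime is shown to have an analytic free energy and a mass gap. It can be joined to the strong coupling regime without meeting an accumulation point of partition function zeros if and only if $H$ is trivial, even if arbitrary local couplings are added. The proof turns Cao's knots into a convergent cluster expansion, and then shows that a topological constant in the torus partition function cannot change inside a zero-free region.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

A gauge field coupled to a Higgs field can acquire a mass in two ways: through disorder at strong gauge coupling, or through the Higgs mechanism at weak gauge coupling. A basic question about the phase diagram is whether these two regimes are different phases. The answer should depend on the subgroup $H$ that the Higgs field leaves unbroken. When $H$ is trivial, Osterwalder and Seiler \cite{OS} and Fradkin and Shenker \cite{FS} showed that a region of analyticity joins the two regimes. When $H$ is finite and nontrivial, physicists expect the Higgs regime to be a separate phase, governed at long distances by the topological gauge theory of $H$ \cite{BDW, DW, KW}.

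For Abelian models, a good deal of this picture is known; see \cite{Sei, BN} and the recent work of Forsstr\"om \cite{For}. In general there are two obstacles. First, non-Abelian vortices interact by linking, so the usual weak coupling expansion breaks down \cite[Section 7]{Bor}. Second, Wilson loops are not expected to tell the regimes apart if the gauge group has trivial center, or if further matter fields screen all charges. This paper removes both obstacles. The starting point is the knot decomposition by which Cao \cite{Cao} computed Wilson loop expectations for finite gauge groups.

\subsection{Main result}

Fix $d\ge3$. Let $G$ be a compact Lie group, possibly disconnected or finite, and let $\rho$ be a faithful unitary representation of $G$. Let $\pi$ be another unitary representation, and let $v$ be a vector whose stabilizer
\[ H:=\{g\in G:\pi(g)v=v\} \]
is finite. All representations are finite dimensional.

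We work on the torus $\T_L:=(\Z/L\Z)^d$, with the $\ell^\infty$ distance. A configuration consists of elements $U_{xy}=U_{yx}^{-1}\in G$ on the edges and vectors $\phi_x\in\pi(G)v$ on the vertices. The reference measure is the product of the $G$-invariant probability measures. Writing $U_p$ for the ordered product around a plaquette $p$, define
\[ S_{\beta,\kappa}:=\beta\sum_p\mathrm{Re}\Tr\big(I-\rho(U_p)\big)+\kappa\sum_{\{x,y\}}\|\phi_x-\pi(U_{xy})\phi_y\|^2 . \]

We also allow extra couplings. A \emph{local function} with support $B$, where $B\subset\Z^d$ is finite and connected, is a bounded measurable function of the $\phi_x$ and $U_{xy}$ with $x,y\in B$. It need not be gauge invariant. Fix real local functions $\Psi_1,\dots,\Psi_n$, where $n\ge0$, and let $\Psi_{j,x}$ be the translate of $\Psi_j$ by $x$. For $z=(\beta,\kappa,t_1,\dots,t_n)\in\C^{n+2}$, put
\[ S_z:=S_{\beta,\kappa}+\sum_{j=1}^nt_j\sum_{x\in\T_L}\Psi_{j,x},\qquad Z_L(z):=\int e^{-S_z}. \]
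When $Z_L(z)\neq0$, let $\langle O\rangle_{L,z}:=Z_L(z)^{-1}\int Oe^{-S_z}$.

Given a large constant $C_0$, let $\beta_0:=C_0$ if $H$ is nontrivial, and $\beta_0:=0$ otherwise. The \emph{strong coupling regime} and the \emph{Higgs regime} are
\begin{align*}
\mc S&:=\{(\beta,\kappa,0,\dots,0):0\le\beta\le 1/C_0,\ \kappa\ge0\},\\
\mc H&:=\{(\beta,\kappa,0,\dots,0):\beta\ge\beta_0,\ \kappa\ge C_0(1+\beta)\}.
\end{align*}
Finally, for a finite group $A$, let
\[ N_A:=|\Hom(\Z^d,A)|/|A| . \]
This is the untwisted Dijkgraaf--Witten partition function of the torus \cite{DW}. Since $|\Hom(\Z^d,A)|\ge1+d(|A|-1)$, we have $N_A>1$ unless $A$ is trivial.

\begin{theorem}\label{thm:phase}
There are constants $C_0,C$ depending only on $d,G,\rho,\pi,v$, and constants $\delta,L_0>0$ depending also on $\Psi_1,\dots,\Psi_n$, with the following property. Let $z_0\in\mc S\cup\mc H$. Put $N:=1$ if $z_0\in\mc S$, and $N:=N_H$ if $z_0\in\mc H$. Then on the complex ball $|z-z_0|<\delta$:
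\begin{enumerate}
\item[(a)] For $L\ge L_0$, the function $Z_L$ has no zeros. There is a holomorphic function $f$ such that, for the logarithm which is real at $z_0$,
\begin{equation}\label{eq:finite-size}
\big|\log Z_L(z)-L^df(z)-\log N\big|\le4L^de^{-L/4}.
\end{equation}
\item[(b)] For each local function $O$, the limit $\langle O\rangle_z:=\lim_L\langle O\rangle_{L,z}$ exists and is holomorphic. If $O_1,O_2$ have supports $B_1,B_2$, then
\[ \big|\langle O_1O_2\rangle_z-\langle O_1\rangle_z\langle O_2\rangle_z\big|\le C^{|B_1|+|B_2|}\|O_1\|_\infty\|O_2\|_\infty\,e^{-\dist(B_1,B_2)} . \]
\end{enumerate}
\end{theorem}

The assertions about $\mc S$, and about trivial $H$, are classical \cite{OS}; we include them because the same proof covers them. Our main result decides when the two regimes are separated in the sense of Yang and Lee \cite{YL}. Let $\mc Z_L\subset\C^{n+2}$ be the zero set of $Z_L$.

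\begin{theorem}\label{thm:main}
If $H$ is trivial, then $\mc S\cup\mc H$ is connected and has distance at least $\delta$ from $\mc Z_L$ for all $L\ge L_0$. If $H$ is nontrivial, then for every choice of $\Psi_1,\dots,\Psi_n$ and every path $\Gamma$ in $\R^{n+2}$ from $\mc S$ to $\mc H$,
\begin{equation}\label{eq:pinch}
\lim_{L\to\infty}\dist(\Gamma,\mc Z_L)=0 .
\end{equation}
If in addition $\Gamma$ is piecewise $C^1$, then the mean action densities $a_L:=-L^{-d}\nabla\log Z_L$ satisfy
\begin{equation}\label{eq:real}
\liminf_{L\to\infty}\ L^d\max_{\Gamma}|a_L-a_{2L}|>0 .
\end{equation}
\end{theorem}

By \eqref{eq:finite-size}, $a_L-a_{2L}$ is exponentially small at both ends of $\Gamma$. Thus \eqref{eq:real} detects the transition at real couplings. We also prove that the Higgs regime is deconfined. For a representation $\tau$ of $G$ and a loop $\gamma=e_1\cdots e_{|\gamma|}$, let $W_\gamma:=\Tr\tau(U_{e_1}\cdots U_{e_{|\gamma|}})$.

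\begin{theorem}\label{thm:wilson}
Let $\tau$ be a unitary representation of $G$ whose restriction to $H$ is irreducible. After increasing $C_0$ in a way that depends on $\tau$, we have
\[ |\langle W_\gamma\rangle_z|\ge(\dim\tau)\,e^{-|\gamma|} \]
for every $z\in\mc H$ and every square loop $\gamma$ in a coordinate plane.
\end{theorem}

\begin{remark}
For an example, let $G=SO(3)$ act on harmonic cubic polynomials, and let $v=x_1x_2x_3$. Then $H$ is the tetrahedral group $A_4$, and $N_H=14$ when $d=3$. Here $G$ has trivial center. With $G=SU(2)$ and the same $v$, the group $H$ is binary tetrahedral, and Theorem \ref{thm:wilson} applies to the fundamental representation. The coupling $\Psi_1=\mathrm{Re}\sum_i\Tr\rho(U_{0,e_i})$ represents a second Higgs field, in its unitary gauge, which screens all charges. Theorem \ref{thm:main} says that it does not open a way around the transition.
\end{remark}

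\begin{remark}
Taking $G$ finite and $\pi$ trivial gives the pure gauge theory with group $H=G$. For that case, Szlach\'anyi and Vecserny\'es \cite{SV} announced a cluster expansion in terms of knots. Adhikari and Cao \cite[Section 1.2]{AC} report that they could not reconstruct its proof, and that non-Abelian theories do not yet admit a cluster expansion. They prove exponential decay of correlations for finite $G$ in four dimensions by a swapping argument, including some Higgs models from \cite{Adh}. Theorem \ref{thm:phase} supplies the missing expansion. For connected $G$, recent work such as \cite{RYZ} assumes complete symmetry breaking. I know of no earlier proof of a mass gap in $\mc H$, or of a phase boundary around $\mc H$ that survives all extra couplings, when $G$ is connected and $H$ is non-Abelian.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} does not determine the order of the transition, and it does not assert that the limiting free energy has a singularity. We also say nothing about weak coupling with $\kappa$ much smaller than $\beta$. The assumption $d\geq 3$ cannot be dropped, since the exactly solvable pure theory in two dimensions has no transition.
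\end{remark}

Here is an outline of the proof. Rounding each edge variable to $H$ gives an $H$-valued gauge field which is flat away from a sparse set of defects. We use two ideas from \cite[Section 4]{Cao}. One is that defects on opposite sides of the boundary of a box contribute independently, because that boundary is simply connected. The other is that the sets which cannot be split up, called knots, are only exponentially numerous, although they need not be connected.

Separation by boxes is not a pairwise relation, as Borromean rings show, and this is what blocks a cluster expansion in \cite{Cao,AC}. We therefore ask for more room: two sets are compatible if their distance exceeds a multiple of the \emph{smaller} diameter. A rule of this type appears in the contours of Fr\"ohlich and Spencer \cite{FrSp}. It is pairwise, and it ensures that the smallest knot can always be cut out by a box. The price is that knots may now have superlinear diameter, which alone would give only stretched exponential decay. We recover exponential decay by applying separation by boxes a second time, to the terms of the logarithm.

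The expansion yields the constant $N$ in \eqref{eq:finite-size}. Such constants are familiar from first order transitions, where they count phases \cite{BK}. Exponential smallness propagates through zero-free regions, a principle used for correlations by Penrose and Lebowitz \cite{PL}. Applied to the finite size correction, it shows that $N$ cannot change unless zeros intervene.

\section{Topological preliminaries}

In this section $A$ is a finite group, and $h$ denotes an $A$-valued edge configuration on $\T_L$. A gauge transformation $(a_x)$ acts by $h_{xy}\mapsto a_xh_{xy}a_y^{-1}$. For a set $X$ of plaquettes, let
\[ \Omega(X):=\{h:h_p=1\text{ for all }p\notin X\}. \]

\subsection{Cutting along a box}

A \emph{box} $B$ is the image in $\T_L$ of a rectangle in $\Z^d$ whose side lengths lie between $2$ and $L-2$. Its boundary $\partial B$ consists of the cells contained in a face. A vertex of $B$ not in $\partial B$ is \emph{interior}. An edge of $B$ not in $\partial B$ is \emph{inner}, and an edge not in $B$ is \emph{outer}. No plaquette has both an inner and an outer edge.

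Let $\Omega^{\rm in}(X)$ be the set of configurations on the inner edges which, extended by $1$ on $\partial B$, satisfy $h_p=1$ for all $p\notin X$ in $B$. Define $\Omega^{\rm out}(X)$ in the same way, using the outer edges and the plaquettes not in $B$. The next lemma is a version of the factorization in \cite[Section 4.1]{Cao}.

\begin{lemma}\label{lem:cut}
There is a constant $c_B>0$ with the following property. Suppose that no plaquette of $X$ lies in $\partial B$, and that $F$ is invariant under gauge transformations which equal $1$ off $\partial B$. Then
\[ \sum_{h\in\Omega(X)}F(h)=c_B\sum_{h'\in\Omega^{\rm in}(X)}\ \sum_{h''\in\Omega^{\rm out}(X)}F(h',1,h''), \]
where the middle argument is the restriction to $\partial B$.
\end{lemma}

\begin{proof}
The complex $\partial B$ is a sphere of dimension $d-1\ge2$, so its $2$-skeleton is simply connected. For $h\in\Omega(X)$, the product of $h$ along a path in $\partial B$ therefore depends only on the endpoints. Hence $h|_{\partial B}$ is gauge equivalent to $1$. Let $c_B$ be the number of configurations on $\partial B$ with this property. For each of them, a gauge transformation supported on $\partial B$ maps the elements of $\Omega(X)$ with that restriction bijectively onto those with trivial restriction, and preserves $F$. Once $h=1$ on $\partial B$, the constraints on inner and outer edges decouple.
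\end{proof}

\subsection{Counting configurations}

The following lemma replaces the rank bound of \cite{Cao}. It is proved in the appendix.

\begin{lemma}\label{lem:count}
We have $|\Omega(\varnothing)|=|A|^{L^d-1}|\Hom(\Z^d,A)|$. For every $X$, we have $|\Omega(X)|\le|A|^{d+|X|}|\Omega(\varnothing)|$.
\end{lemma}

\section{The cluster expansion}

\subsection{Setup and notation}

Fix $z_0=(\beta,\kappa,0,\dots,0)\in\mc S\cup\mc H$. Let $A:=\{1\}$ if $z_0\in\mc S$, and $A:=H$ otherwise. Give $G$ the bi-invariant metric $|u-u'|:=\|\rho(u)-\rho(u')\|_{\rm HS}$.

Write $\phi_x=\pi(g_x)v$, with the $g_x$ independent and Haar distributed, and take $g_x^{-1}U_{xy}g_y$ as the new edge variable. We still call it $U_{xy}$. In these variables,
\[ S_{\beta,\kappa}=\frac\beta2\sum_p|U_p-1|^2+\kappa\sum_eJ(U_e),\qquad J(u):=\|v-\pi(u)v\|^2 . \]
A local function with support $B$ becomes a function of the $g_x$ and $U_{xy}$ with $x,y\in B$, and $W_\gamma$ keeps its form. Note that $J(aub)=J(u)=J(u^{-1})$ for $a,b\in H$.

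Let $c_\kappa:=\int e^{-\kappa J(u)}du$. Sample $U$ from $c_\kappa^{-1}e^{-\kappa J(u)}du$, and let $h$ be a uniformly chosen nearest point of $A$ to $U$. Then
\begin{equation}\label{eq:covariance}
(aUb,ahb)\overset{d}{=}(U,h)\overset{d}{=}(U^{-1},h^{-1})\qquad(a,b\in A).
\end{equation}
In particular $h$ is uniform on $A$. Let $\nu_h$ be the conditional law of $U$ given $h$. For an edge configuration $h$, let $\E_h$ denote expectation when the $U_e\sim\nu_{h_e}$ and the $g_x$ are all independent.

We expand in three kinds of \emph{items}. Each item $i$ has a connected set of vertices $B_i$ and a function $\xi_i$ of the variables within $B_i$.
\begin{itemize}
\item Each \emph{plaquette} $p$ is an item, with $\xi_p:=e^{-\beta|U_p-1|^2/2}-\mathbf 1_{\{h_p=1\}}$.
\item Write $S_z-S_{z_0}=\sum_x\Delta_x$, where the $\Delta_x$ are the translates of one local function supported in a fixed cube. Then $\|\Delta_x\|_\infty\le C_\Psi|z-z_0|$, with $C_\Psi$ independent of $z_0$. Each $x$ gives a \emph{block}, with $\xi_x:=e^{-\Delta_x}-1$.
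\item We may add at most two \emph{marks}, with functions $s_jO_j$, where $O_j$ is local and $s_j\in\C$.
\end{itemize}
For a set $Y$ of items, let $\supp Y:=\bigcup_{i\in Y}B_i$ and $n(Y):=\sum_{i\in Y}|B_i|$. Let $\Omega(Y)$ be $\Omega(X)$, where $X$ is the set of plaquettes in $Y$. Define
\[ T(Y):=\sum_{h\in\Omega(Y)}\E_h\prod_{i\in Y}\xi_i,\qquad\Phi(Y):=\frac{T(Y)}{T(\varnothing)},\qquad\Xi:=\sum_Y\Phi(Y). \]
Expand the product of the factors $\mathbf 1_{\{h_p=1\}}+\xi_p$ over plaquettes and $1+\xi_i$ over the other items. By Lemma \ref{lem:count}, we obtain
\begin{equation}\label{eq:Z}
\int e^{-S_z}\prod_j(1+s_jO_j)=N_A\,\big(c_\kappa^d|A|^{1-d}\big)^{L^d}\,\Xi .
\end{equation}

Let $q:=8d$. We call the items \emph{$\theta$-small} if $(\E_h|\xi_p|^q)^{1/q}\le\theta^4$ for all $p$ and $h$, and $\|\xi_i\|_\infty\le\theta^{|B_i|}$ for all other items. The following Laplace estimate is proved in the appendix.

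\begin{lemma}\label{lem:laplace}
If $A=H$ and $\kappa\ge1$, then $\int|u-h|^{2q}\,d\nu_h(u)\le C\kappa^{-q}$. Moreover, for each $\theta>0$, we can choose $C_0$ so that $(\E_h|\xi_p|^q)^{1/q}\le\theta^4$ for all $p$, $h$ and $z_0\in\mc S\cup\mc H$.
\end{lemma}

\subsection{The partition function in terms of knots}

We state the intermediate results and deduce Theorem \ref{thm:phase}. Their proofs are in Sections \ref{sec:proofs} and \ref{sec:knots}.

A box $B$ \emph{separates} $Y_1$ from $Y_2$ if $\supp Y_1$ consists of interior vertices of $B$, and $\supp Y_2$ contains no vertex of $B$.

\begin{lemma}\label{lem:factor}
If a box $B$ separates $Y_1$ from $Y_2$, then $\Phi(Y_1\cup Y_2)=\Phi(Y_1)\Phi(Y_2)$. Moreover, $\Phi(Y_1)$ is determined by $B$ and the items of $Y_1$, independently of $L$.
\end{lemma}

\begin{lemma}\label{lem:bound}
If the items are $\theta$-small, then $|\Phi(Y)|\le(|H|^{d+1}\theta)^{n(Y)}$ for all $Y$.
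\end{lemma}

\begin{definition}
For a nonempty set $K$ of vertices, let $\ell(K):=1+\diam K$. Two such sets are \emph{compatible} if
\[ \dist(K,K')>6\min\big(\ell(K),\ell(K')\big). \]
A \emph{knot} is a nonempty set with no partition into two or more pairwise compatible sets.
\end{definition}

\begin{lemma}\label{lem:knots}
Every set of vertices has a unique partition into pairwise compatible knots. Every knot satisfies $\ell(K)\le|K|^3$. There is a constant $C_1=C_1(d)\geq 1$ such that at most $C_1^m$ knots of size $m$ contain a given vertex.
\end{lemma}

\begin{prop}\label{prop:expansion}
There is $\theta>0$, depending only on $d$ and $|H|$, such that for $\theta$-small items there are numbers $\psi(S)$, indexed by nonempty sets of items, with the following properties.
\begin{enumerate}
\item[(a)] We have $\Xi=\exp\sum_S\psi(S)$.
\item[(b)] The number $\psi(S)$ is invariant under translations and depends only on the $\xi_i$ with $i\in S$. It is holomorphic in $z$ and the $s_j$, and it is real when these $\xi_i$ are real.
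\item[(c)] For each vertex $x$ and each $m\ge1$,
\[ \sum_{S:\ x\in\supp S,\ |\supp S|=m}|\psi(S)|\le e^{-m}. \]
\item[(d)] Let $m:=|\supp S|<L/4$. Then $\psi(S)=0$ unless $\supp S$ lies in a cube of side length $m-1$. In that case, lifting $S$ to $\Z^d$ and projecting it to any torus of side greater than $4m$ leaves $\psi(S)$ unchanged.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
Take $\theta$ from Proposition \ref{prop:expansion} and $C_0$ from Lemma \ref{lem:laplace}. Choose $\delta$ so that the blocks satisfy the $\theta$-smallness condition when $|z-z_0|<\delta$. Choose $L_0$ so that the blocks embed in the torus.

First use no marks. By translation invariance,
\[ \sum_S\psi(S)=L^d\sum_{S:\ 0\in\supp S}\frac{\psi(S)}{|\supp S|}. \]
By (d), the terms with $|\supp S|<L/4$ form a partial sum of a series which is indexed by finite sets of items in $\Z^d$ and does not depend on $L$. By (b) and (c), this series converges uniformly to a holomorphic function $g(z)$. The terms with $|\supp S|\ge L/4$ contribute at most $2e^{-L/4}$, both to this series and to the sum on the torus. Now \eqref{eq:Z} gives \eqref{eq:finite-size}, with $f:=g+\log(c_\kappa^d|A|^{1-d})$.

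For part (b), we may assume $\|O_j\|_\infty\leq1$. Add marks with $|s_j|\le\theta^{|B_j|}$. With one mark, \eqref{eq:Z} shows that $\langle O_1\rangle_{L,z}$ is the derivative at $s_1=0$ of the sum of $\psi(S)$ over the sets $S$ containing the mark. As above, this sum converges uniformly in $(z,s_1)$ as $L\to\infty$. So the limit $\langle O_1\rangle_z$ exists and is holomorphic.

With two marks, the covariance is $\partial_{s_1}\partial_{s_2}$, at $s_1=s_2=0$, of the sum of $\psi(S)$ over the sets containing both marks. For large $L$, property (d) shows that only sets with $|\supp S|>\dist(B_1,B_2)$ contribute. By (c), the sum is at most $e^{-\dist(B_1,B_2)}$ in absolute value. Cauchy's estimate gives the claim, with $C=1/\theta$.
\end{proof}

\subsection{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:factor}]
By independence, $\E_h\prod_{i\in Y_1\cup Y_2}\xi_i$ is the product of the corresponding expectations for $Y_1$ and $Y_2$. The first depends only on inner edges, and the second only on outer edges. Neither depends on any edge with an endpoint in $\partial B$, so Lemma \ref{lem:cut} applies. It gives
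\[ T(Y_1\cup Y_2)=c_B\,T^{\rm in}(Y_1)\,T^{\rm out}(Y_2), \]
where $T^{\rm in}$ and $T^{\rm out}$ are the sums of these expectations over $\Omega^{\rm in}(Y_1)$ and $\Omega^{\rm out}(Y_2)$. The same formula holds with either set, or both, replaced by $\varnothing$. Comparing the four formulas proves the factorization, and shows that $\Phi(Y_1)=T^{\rm in}(Y_1)/T^{\rm in}(\varnothing)$.
\end{proof}

Note that this proof does not use gauge invariance of the $\xi_i$. This is why the $\Psi_j$ may be arbitrary, in line with the stability of local gauge symmetry proposed in \cite{FNN}.

\begin{proof}[Proof of Lemma \ref{lem:bound}]
A plaquette shares an edge with fewer than $q$ others. So we can color the plaquettes with $q$ colors in such a way that plaquettes of the same color share no edge. H\"older's inequality over the colors, and independence within each color, give $\E_h\prod_{i\in Y}|\xi_i|\le\theta^{n(Y)}$. For nonempty $Y$, Lemma \ref{lem:count} gives $|\Omega(Y)|/|\Omega(\varnothing)|\le|H|^{(d+1)n(Y)}$.
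\end{proof}

Fix $\eta=\eta(d)>0$ so small that $\sum_{m\ge1}2(12m^3+1)^d(C_1e\eta)^m\le1/2$. If a knot $K$ of size $m$ satisfies $\dist(K,V)\le6\ell(K)$, then it contains a vertex within distance $6m^3$ of $V$. So Lemma \ref{lem:knots} gives, for every set $V$ of vertices,
\begin{equation}\label{eq:KP}
\sum_{K:\ \dist(K,V)\le6\ell(K)}2(e\eta)^{|K|}\le\frac{|V|}2 .
\end{equation}
Given complex weights $w(K)$ on the knots, let $\Xi[w]$ be the sum of $\prod_Kw(K)$ over all families of pairwise compatible knots. The next lemma is the standard polymer estimate \cite{KP, Dob}, and we include Dobrushin's short induction.

\begin{lemma}\label{lem:polymer}
On the polydisc $\{w:|w(K)|\le\eta^{|K|}\text{ for all }K\}$, the function $\Xi[w]$ has no zeros. The logarithm which vanishes at $w=0$ satisfies
\[ \big|\log\Xi[w]-\log\Xi[w']\big|\le\sum_K|w(K)-w'(K)|\,e^{|K|}. \]
\end{lemma}

\begin{proof}
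For a collection $\mc K$ of knots, let $\Xi_{\mc K}$ be the sum over compatible families drawn from $\mc K$. We show by induction on $|\mc K|$ that $\Xi_{\mc K}\ne0$, and that $|\Xi_{\mc K}/\Xi_{\mc K\setminus\{K\}}-1|\le(e\eta)^{|K|}$ for all $K\in\mc K$. Let $\mc K'$ consist of the members of $\mc K$ that are compatible with $K$. Then
\[ \Xi_{\mc K}=\Xi_{\mc K\setminus\{K\}}+w(K)\,\Xi_{\mc K'} . \]
Pass from $\mc K\setminus\{K\}$ to $\mc K'$ by removing one knot at a time. By induction, removing $K'$ multiplies the modulus by at most $\exp(2(e\eta)^{|K'|})$. By \eqref{eq:KP}, we get $|\Xi_{\mc K'}/\Xi_{\mc K\setminus\{K\}}|\le e^{|K|}$, which completes the induction. The same argument, starting from $\mc K$, shows that
\[ \big|\partial\log\Xi_{\mc K}/\partial w(K)\big|=|\Xi_{\mc K'}/\Xi_{\mc K}|\le e^{|K|}. \]
Now integrate along the segment from $w$ to $w'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
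Let $D:=d^2$. At most $Dm$ items are supported within a given set of $m$ vertices. Set $R:=e^24^DC_1$, and choose $\theta$ so that
\begin{equation}\label{eq:theta}
2^D|H|^{d+1}(2\theta)R\le\eta .
\end{equation}

\emph{Step 1: a gas of knots.} Partition $\supp Y$ into compatible knots. Adjacent vertices lie in the same knot, so each item of $Y$ is supported in exactly one knot. Let $Y_K$ be the set of items supported in $K$.

Suppose that there are at least two knots. Choose one, $K$, for which $\ell:=\ell(K)$ is least, and choose $k\in K$. All other knots are at distance more than $6\ell$ from $K$. In particular $L>12\ell$, so the cube of radius $\ell$ centered at $k$ is a box. This box separates $Y_K$ from $Y\setminus Y_K$. By Lemma \ref{lem:factor} and induction,
\begin{equation}\label{eq:product}
\Phi(Y)=\prod_K\Phi(Y_K).
\end{equation}
No box is needed for the last knot, which may wind around the torus.

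For a set $X$ of items and $|\zeta|\le R$, define $\Xi_X(\zeta):=\sum_{Y\subset X}\zeta^{n(Y)}\Phi(Y)$. By \eqref{eq:product} and the uniqueness of the partition into knots, $\Xi_X(\zeta)=\Xi[w]$, where
\[ w(K):=\sum_{Y\subset X:\ \supp Y=K}\zeta^{n(Y)}\Phi(Y). \]
Since $n(Y)\ge|\supp Y|$, Lemma \ref{lem:bound} and \eqref{eq:theta} give $|w(K)|\le\eta^{|K|}$. Also, $w(K)=0$ unless $K\subset\supp X$. By Lemma \ref{lem:polymer} and \eqref{eq:KP}, the logarithm of $\Xi_X(\zeta)$ is defined, vanishes at $\zeta=0$, and satisfies
\begin{equation}\label{eq:logbound}
|\log\Xi_X(\zeta)|\le|\supp X| .
\end{equation}

\emph{Step 2: the terms of the logarithm.} Define
\[ \psi(S;\zeta):=\sum_{X\subset S}(-1)^{|S\setminus X|}\log\Xi_X(\zeta),\qquad\psi(S):=\psi(S;1). \]
Property (a) is M\"obius inversion, and (b) follows from the definition.

Let $m:=|\supp S|$. Give each item its own variable $\zeta_i$ in place of $\zeta^{|B_i|}$, and consider Taylor series at the origin. The alternating sum retains only the monomials that contain every $\zeta_i$ with $i\in S$. Hence $\psi(S;\zeta)$ vanishes to order at least $n(S)\ge m$ at $\zeta=0$. The Schwarz lemma and \eqref{eq:logbound} give
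\begin{equation}\label{eq:psibound}
|\psi(S)|\le2^{Dm}\,m\,R^{-m}.
\end{equation}

\emph{Step 3: separated sets do not contribute.} Suppose that $S=S_1\cup S_2$, where both parts are nonempty and a box separates $S_1$ from $S_2$. The same box separates their subsets. So for all $X\subset S$,
\[ \Xi_X(\zeta)=\Xi_{X\cap S_1}(\zeta)\,\Xi_{X\cap S_2}(\zeta). \]
The logarithms add, because they all vanish at $\zeta=0$. It follows that $\psi(S)=0$.

By Step 1, we conclude that $\psi(S)=0$ unless $\supp S$ is a knot. Each knot of size $m$ is the support of at most $2^{Dm}$ sets $S$. By Lemma \ref{lem:knots} and \eqref{eq:psibound}, the sum in (c) is at most $(4^DC_1/R)^mm\le e^{-m}$.

Finally, let $m<L/4$. Each coordinate projection of $\supp S$ has at most $m$ points, so it misses three consecutive residues. Thus $\supp S$ lies in the interior of a box. Suppose that within this box some projection is not an interval. Cutting the box at a missing value then gives a box that separates a nonempty part of $S$ from the nonempty rest, and so $\psi(S)=0$. Otherwise every projection is an interval with at most $m$ points, and $\supp S$ lies in a cube of side length $m-1$. Enlarge that cube by one in every direction. The last assertion of Lemma \ref{lem:factor} then shows that $\Phi(Y)$ does not depend on $L$ for any $Y\subset S$. This proves (d).
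\end{proof}

\subsection{Counting knots}\label{sec:knots}

As in \cite[Section 4.4]{Cao}, we build a knot by successive mergers, and use the fact that large mergers are rare.

\begin{proof}[Proof of Lemma \ref{lem:knots}]
Nonempty subsets of compatible sets are compatible. So a knot contained in a union of pairwise compatible sets lies inside one of them. This has two consequences. First, a partition into pairwise compatible knots is unique. Second, the union of two incompatible knots is a knot. To construct the partition, start from singletons and merge incompatible pairs until none remain.

Run this procedure on a knot $K$ of size $m$. By uniqueness it ends with $K$ itself, after $m-1$ mergers. Suppose that a merger joins $K'$ and $K''$, of sizes $a\ge b$, and assume inductively that $\ell(K')\le a^3$ and $\ell(K'')\le b^3$. Then $\dist(K',K'')\le6b^3$, and
\[ \ell(K'\cup K'')\le a^3+b^3+6b^3\le(a+b)^3 . \]
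Hence $\ell(K)\le m^3$.

At each merger $e$, let $b_e$ be the smaller size, and join a closest pair of points of the two sets. This produces a spanning tree of $K$. Its edges have displacements $v_e\in\Z^d\setminus\{0\}$ with $\|v_e\|_\infty\le6b_e^3$.

Fix $j\ge1$. The number of current sets of size at least $2^j$ increases only when two smaller sets merge. The sets created in this way are disjoint, so this happens at most $m2^{-j}$ times. Each merger with $b_e\ge2^j$ decreases that number by one. So there are at most $m2^{-j}$ such mergers, and
\[ \sum_e\log_2b_e\le m+\sum_{j\ge1}m2^{-j}=2m . \]
Thus $\prod_e\|v_e\|_\infty\le384^m$.

A knot containing a given vertex is determined by a rooted plane tree with $m$ vertices, together with the displacements along its edges. There are at most $4^m$ such trees. Every list of displacements that occurs satisfies $1\le384^{(d+1)m}\prod_e\|v_e\|_\infty^{-d-1}$. Summing this inequality over all lists shows that we may take
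\[ C_1:=4\cdot384^{d+1}\sum_{u\in\Z^d\setminus\{0\}}\|u\|_\infty^{-d-1}. \qedhere \]
\end{proof}

\section{Zeros of the partition function}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $H$ is trivial, then $\mc S$ and $\mc H$ are convex sets which intersect, and the claim follows from Theorem \ref{thm:phase}. So let $H$ be nontrivial, and let $\Gamma$ run from $z_{\mc S}\in\mc S$ to $z_{\mc H}\in\mc H$.

Suppose that \eqref{eq:pinch} fails. Then there are $\sigma\in(0,\delta)$ and a sequence $L\to\infty$ along which $Z_L$ has no zeros in any of the complex balls $B(z,8\sigma)$ with $z\in\Gamma$. On each ball, take the logarithm of $Z_L$ which is real at real points. These branches agree on overlaps, since a nonempty intersection of two such balls is convex and contains a real point.

The action is a sum of $O(L^d)$ bounded terms. So $\mathrm{Re}\log Z_L\le CL^d$ on these balls, and $|\log Z_L|\le CL^d$ at their centers. The Borel--Carath\'eodory inequality, applied on complex lines through the centers, gives
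\[ |\log Z_L|\le5CL^d\quad\text{on }\ \mc U:=\bigcup_{z\in\Gamma}B(z,4\sigma). \]
By Montel's theorem, after passing to a subsequence, $L^{-d}\log Z_L$ converges on $\mc U$ to a bounded holomorphic function $F$. By \eqref{eq:finite-size}, we have $F=f$ on $B(z_{\mc S},\sigma)$ and at $z_{\mc H}$.

Define $u_L:=\log Z_L-L^dF$. For a constant $M\geq 4$ independent of $L$, we then have
\[ |u_L|\le ML^d\ \text{ on }\mc U,\qquad|u_L|\le ML^de^{-L/4}\ \text{ on }B(z_{\mc S},\sigma). \]
The second bound uses the fact that $N=1$ in $\mc S$.

Apply Hadamard's three circles theorem, with radii $\sigma,2\sigma,4\sigma$, on complex lines through a point $z\in\Gamma$. It shows that if $|u_L|\le ML^d\varepsilon$ on $B(z,\sigma)$, then $|u_L|\le ML^d\varepsilon^{1/2}$ on $B(z,2\sigma)$. Choose points $z_{\mc S}=z^0,z^1,\dots,z^k=z_{\mc H}$ on $\Gamma$ with $|z^{j+1}-z^j|\le\sigma$. Since $B(z^{j+1},\sigma)\subset B(z^j,2\sigma)$, iteration gives
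\[ |u_L(z_{\mc H})|\le ML^d\exp(-2^{-k}L/4)\longrightarrow0 . \]
But \eqref{eq:finite-size} says that $u_L(z_{\mc H})\to\log N_H>0$. This contradiction proves \eqref{eq:pinch}.

If $\Gamma$ is piecewise $C^1$, then \eqref{eq:finite-size} at its two endpoints gives
\[ \int_\Gamma(a_{2L}-a_L)\cdot dz=(1-2^{-d})L^{-d}\log N_H+O(e^{-L/4}). \]
Since $\Gamma$ has finite length, \eqref{eq:real} follows.
\end{proof}

\section{Wilson loop expectations}

\begin{proof}[Proof of Theorem \ref{thm:wilson}]
Take $z=z_0\in\mc H$ and $A=H$, so that the only items needed are plaquettes. Let $\gamma$ have side length $b$, and let $L\ge4b$.

By \eqref{eq:covariance}, the matrix $\int\tau\,d\nu_1$ is Hermitian and commutes with $\tau(H)$. By Schur's lemma, it equals $\lambda I$ for some real $\lambda\le1$, and then $\int\tau\,d\nu_h=\lambda\tau(h)$. The map $\tau$ is Lipschitz, so Lemma \ref{lem:laplace} lets us increase $C_0$ to ensure that $\lambda\ge e^{-1/2}$. Define
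\[ T_\gamma(Y):=\sum_{h\in\Omega(Y)}\E_h\Big[W_\gamma\prod_{p\in Y}\xi_p\Big],\qquad\Phi_\gamma(Y):=\frac{T_\gamma(Y)}{T_\gamma(\varnothing)} . \]
As $\gamma$ is contractible, $T_\gamma(\varnothing)=(\dim\tau)\lambda^{|\gamma|}T(\varnothing)$. Therefore
\begin{equation}\label{eq:wilson}
\langle W_\gamma\rangle_{L,z}=(\dim\tau)\,\lambda^{|\gamma|}\,\frac{\sum_Y\Phi_\gamma(Y)}{\sum_Y\Phi(Y)} .
\end{equation}
Each edge of $\gamma$ that belongs to no plaquette of $Y$ can be integrated out, giving $\lambda$ times a unitary matrix. At most $4|Y|$ edges remain. So Lemma \ref{lem:bound} holds for $\Phi_\gamma$, with $2\theta$ in place of $\theta$.

We next show that $\Phi_\gamma$ satisfies \eqref{eq:product}. Let $K,\ell,k$ be as in Step 1 of the proof of Proposition \ref{prop:expansion}, and let $B$ be the cube of radius $\ell$ around $k$. If $2\ell<b$, then $B$ meets at most one side of $\gamma$ in each direction. If two sides contain inner edges, their common corner is interior. So the inner edges of $\gamma$ form a single path, possibly empty. If $2\ell\ge b$ and $B$ meets $\gamma$, replace $B$ by the cube of radius $4\ell$ around $k$. This is still a box separating $Y_K$ from the rest of $Y$, and it contains $\gamma$ in its interior.

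By \eqref{eq:covariance} and the gauge invariance of $W_\gamma$, Lemma \ref{lem:cut} applies to $T_\gamma$. If none or all of the edges of $\gamma$ are inner, the inner and outer sums factor as before. Otherwise, let $\gamma'$ be the path of inner edges. The inner sum is then the matrix
\[ \sum_{h'\in\Omega^{\rm in}(Y_K)}\E_{h'}\Big[\tau(U_{\gamma'})\prod_{p\in Y_K}\xi_p\Big]. \]
Conjugating all inner variables by one element of $H$ preserves the constraints, the measure and the $\xi_p$. So this matrix commutes with $\tau(H)$, and is a scalar. It therefore comes out of the trace. In every case, the four formulas in the proof of Lemma \ref{lem:factor} give $\Phi_\gamma(Y)=\Phi_\gamma(Y_K)\Phi_\gamma(Y\setminus Y_K)$, and \eqref{eq:product} follows.

Thus the fraction in \eqref{eq:wilson} equals $\Xi[w_\gamma]/\Xi[w]$, where $w_\gamma$ and $w$ are the knot weights built from $\Phi_\gamma$ and $\Phi$. By \eqref{eq:theta}, both lie in the polydisc of Lemma \ref{lem:polymer}.

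If $\dist(K,\gamma)>6\ell(K)$, then $K$ lies in the interior of a box disjoint from $\gamma$. For $Y$ with support $K$, both $\Phi_\gamma(Y)$ and $\Phi(Y)$ then equal $T^{\rm in}(Y)/T^{\rm in}(\varnothing)$, so $w_\gamma(K)=w(K)$. By Lemma \ref{lem:polymer} and \eqref{eq:KP},
\[ \big|\log\Xi[w_\gamma]-\log\Xi[w]\big|\le|\gamma|/2 . \]
Insert this and $\lambda\ge e^{-1/2}$ into \eqref{eq:wilson}, and let $L\to\infty$.
\end{proof}

\appendix
\section{}

We prove the two elementary lemmas that were deferred.

\begin{proof}[Proof of Lemma \ref{lem:count}]
Gauge transformations which equal $1$ at the origin act freely on $\Omega(\varnothing)$. Their orbits correspond to homomorphisms from the fundamental group $\Z^d$ of the torus to $A$. This gives the first assertion.

For the second, label the vertices by $\{0,\dots,L-1\}^d$, and write $(x,i)$ for the edge from $x$ to $x+e_i$. Call this edge wrapping if $x_i=L-1$. Let $E_0$ consist of the non-wrapping edges $(x,i)$ with $x_j=0$ for all $j<i$, together with the $d$ edges $((L-1)e_i,i)$. Then $|E_0|=L^d-1+d$.

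We claim that $h$ is determined by its values on $E_0$ and by the $h_p$, each taken from a fixed corner of $p$. Consider the non-wrapping edges first, ordered by $i$ and then by $\sum_jx_j$. If $(x,i)\notin E_0$, pick $j<i$ with $x_j>0$. The plaquette based at $x-e_j$ in directions $i,j$ contains $(x,i)$ and three earlier edges, so it determines the value on $(x,i)$. The wrapping edges are then recovered in the same way, using any $j\ne i$ with $x_j>0$. Hence
\[ |\Omega(X)|\le|A|^{L^d-1+d+|X|}\le|A|^{d+|X|}|\Omega(\varnothing)| . \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:laplace}]
If $z_0\in\mc S$, then $h_p=1$ and $|\xi_p|\le C\beta\leq C/C_0$. So assume that $A=H$ and $\kappa\ge1$.

Let $r(u):=\dist(u,H)$ and $k:=\dim G$. The smooth function $J$ vanishes exactly on $H$. Since $H$ is finite, the map $u\mapsto\pi(u)v$ is an immersion. By compactness, $cr^2\le J\le Cr^2$. The Haar measure of $\{r\le s\}$ is at most $Cs^k$ for all $s>0$, and at least $cs^k$ for $0<s\le1$. Thus $c_\kappa\ge c\kappa^{-k/2}$. Splitting $G$ into the shells $j\le\sqrt\kappa\,r<j+1$ gives
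\[ \int r^{2q}e^{-\kappa J}\,du\le C\kappa^{-q-k/2}. \]
Under $\nu_h$ we have $|u-h|=r(u)$, and by \eqref{eq:covariance} the law of this quantity does not depend on $h$. This proves the first assertion.

Let $s:=\sum_{e\in p}|U_e-h_e|$. By bi-invariance, $|U_p-h_p|\le s$, and by the first assertion $(\E_hs^{2q})^{1/q}\le C/\kappa$. If $h_p=1$, then $|\xi_p|\le\beta s^2/2$. If $h_p\ne1$, let $\Delta:=\min\{|a-1|:a\in H,\ a\ne1\}$. Either $s\ge\Delta/2$ or $|U_p-1|\ge\Delta/2$, so
\[ |\xi_p|\le4s^2/\Delta^2+e^{-\beta\Delta^2/8}. \]
Therefore $(\E_h|\xi_p|^q)^{1/q}\le C(1+\beta)/\kappa+e^{-\beta\Delta^2/8}$, where the last term is absent if $H$ is trivial. This is at most $\theta^4$ on $\mc H$ when $C_0$ is large.
\end{proof}

\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
Notation & Section & Description\\ \hline
$G$, $H$ & 1.2 & Gauge group, unbroken subgroup\\
$\mc S$, $\mc H$ & 1.2 & Strong coupling and Higgs regimes\\
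$Z_L$, $\mc Z_L$ & 1.2 & Torus partition function and its zero set\\
$N_A$ & 1.2 & $|\Hom(\Z^d,A)|/|A|$\\
$\Omega(X)$ & 2 & Configurations which are flat outside $X$\\
$\nu_h$, $\E_h$ & 3.1 & Law of the fields given the rounded field $h$\\
$\xi_i$, $B_i$ & 3.1 & Function and support of an item\\
$\Phi$, $\Xi$ & 3.1 & Weight of a set of items, and the total weight\\
$K$, $\ell(K)$ & 3.2 & Knot, and one plus its diameter\\
$\psi(S)$ & 3.2 & Term of the cluster expansion
\end{tabular}
\end{center}

\end{document}
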